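\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\foorp{{\hfill$\spadesuit$}\medskip}
\def\pf{\noindent\underline{Proof:} }
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathbb M}}
\def\bm{{\mathbf m}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\def\cH{{\mathscr H}}
\def\cM{{\mathscr M}}
\def\cV{{\mathscr V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[The optimal number of Gabor multipliers]{The optimal number of Gabor multipliers for twisted spline type and underspread operators}
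\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"orfler and Torr\'esani showed that certain operators of twisted spline type (TST) are sums of at most $pq$ Gabor multipliers. We determine the optimal number of multipliers, for every lattice in every dimension and for arbitrary shifts. It is the maximal rank $\varrho$ of an explicit family of sampled short time Fourier transforms. For every mask, $\varrho$ multipliers give approximation error zero. For an open dense set of masks, any smaller number leaves a positive error, however the analysis and synthesis windows are chosen. The same method shows that a nonzero Hilbert-Schmidt operator whose spreading function lives on a set of finite measure has positive distance from the set of all sums of $N$ Gabor multipliers, for every $N$ and every lattice. In particular, no such operator is a finite sum of Gabor multipliers with square summable masks.
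\end{abstract}

\maketitle

\section{Introduction}
A Gabor multiplier weights the time-frequency coefficients of a signal before synthesis,
\[
\MM_{\bm;g,h}f=\sum_{\lambda\in\Lambda}\bm(\lambda)\langle f,g_\lambda\rangle h_\lambda\ .
\]
Here $\Lambda$ is a lattice, $\bm$ is the \emph{mask}, and $g_\lambda,h_\lambda$ are time-frequency shifts of two windows; see~\cite{FN} for a survey. Since one multiplier is seldom enough to model a given operator, one adds several of them, and the number of terms measures the cost of the model.

D\"orfler and Torr\'esani~\cite{DT} computed the best approximation by such sums for given windows. They also introduced the \emph{twisted spline type} (TST) operators, which are $\ell^1$-combinations of time-frequency shifts composed with a basic operator $H_\phi$. Their Theorem~3 concerns a rectangular lattice in $\RR^2$, windows satisfying a Riesz condition, and shifts from the lattice obtained by refining the adjoint lattice $p$ times in time and $q$ times in frequency. If $H_\phi$ is a Gabor multiplier, the TST operator is then a sum of at most $pq$ Gabor multipliers.

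Later work has provided further upper bounds. Gr\"ochenig~\cite{Gr11} expanded general operators into infinite sums of shifted Gabor multipliers and estimated the truncation error. Skrettingland~\cite{Sk} wrote underspread operators as multipliers in which the pair of windows is replaced by an operator of infinite rank. Exact representation of time-invariant filters is studied in~\cite{BBCFS}, and uniqueness theorems for the Gabor matrix of an underspread operator are given in~\cite{GP}. The closest obstruction we know is Benedicks' theorem for the Weyl transform: the spreading function of a nonzero operator of finite rank cannot live on a set of finite measure~\cite{Ja,NR,Ve}. It does not apply to Gabor multipliers, which generally have infinite rank. We know of no earlier lower bound for the number of multipliers when all windows are free.

This paper gives the sharp form of the TST theorem. Let $e_N(H)$ be the Hilbert-Schmidt distance from $H$ to the sums of $N$ Gabor multipliers on $\Lambda$, with \emph{all windows and masks optimized}. If the basic operator is a Gabor multiplier, Theorem~\ref{th:main} identifies an explicit number $\varrho$ such that $e_\varrho(H)=0$ for all masks, while $e_N(H)>0$ for $N<\varrho$ and generic masks. Neither the lattice nor the shifts are restricted, and no Riesz condition is assumed. In the setting of~\cite{DT} one has $\varrho\le pq$. Equality occurs for Gaussian windows, and $\varrho\le q$ for short windows. If instead $\phi$ lives on a set of finite measure, and the shifts meet finitely many cosets of the adjoint lattice as they do in~\cite{DT}, Theorem~\ref{th:ben} shows that $e_N(H)>0$ for every $N$ unless $H=0$. This includes all underspread Hilbert-Schmidt operators.

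The difficulty in the lower bounds is that the competing windows and masks are neither regular nor bounded in any uniform way. We eliminate the windows by a determinant inequality, and then count the parameters left in the masks.

Section~\ref{se:fibers} describes sums of multipliers by their spreading functions. Section~\ref{se:obs} contains the algebraic obstruction, and Section~\ref{se:tst} the two theorems with examples. Open questions are collected in Section~\ref{se:concl}.

\section{Sums of Gabor multipliers in the spreading domain}\label{se:fibers}
\subsection{Preliminaries: lattices and spreading functions}
We refer to~\cite{Gr01,FN} for the facts in this subsection. For $z=(b,\nu)\in\RR^{2d}$ we use the symmetric time-frequency shifts
\[
W(z)f(t)=e^{-i\pi b\cdot\nu}e^{2i\pi\nu\cdot t}f(t-b)\ .
\]
With $[z,z']=b'\cdot\nu-b\cdot\nu'$ and $\chi(z,z')=e^{i\pi[z,z']}$, they satisfy
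\[
W(z)W(z')=\chi(z,z')W(z+z')\ .
\]
Let $\cV_gh(z)=\langle h,W(z)g\rangle$. The space $\cH$ of Hilbert-Schmidt operators on $L^2(\RR^d)$ is mapped unitarily onto $L^2(\RR^{2d})$ by $H\mapsto\eta_H$, where the \emph{spreading function} $\eta_H$ is defined by $H=\int\eta_H(z)W(z)\,dz$. One has
\begin{equation}\label{fo:shift}
\eta_{W(\mu)H}(z)=\chi(\mu,z)\,\eta_H(z-\mu)\ .
\end{equation}

Throughout, $\Lambda\subset\RR^{2d}$ is an arbitrary lattice of full rank,
\[
\Gamma=\{\gamma:\ [\lambda,\gamma]\in\ZZ\mbox{ for all }\lambda\in\Lambda\}
\]
is its adjoint lattice, and $\square$ is a fundamental domain of $\Gamma$. We write $g_\lambda=W(\lambda)g$. The spreading function of $\MM_{\bm;g,h}$ is
\begin{equation}\label{fo:symbol}
\cM\cdot\cV_gh\ ,\qquad \cM(z)=\sum_{\lambda\in\Lambda}\bm(\lambda)\chi(\lambda,z)^2\ .
\end{equation}
The function $\cM$ is $\Gamma$-periodic, and $\bm\mapsto\cM$ is a multiple of a unitary map from $\ell^2(\Lambda)$ onto $L^2(\square)$. If $g,h$ belong to Feichtinger's algebra $S_0$, then $\cV_gh$ lies in the Wiener amalgam space $\mathbf W(C,\ell^1)$, with norm at most $C\|g\|_{S_0}\|h\|_{S_0}$. The multiplier is then bounded for $\bm\in\ell^\infty$ and Hilbert-Schmidt for $\bm\in\ell^2$, with the corresponding norm estimates.

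\subsection{Fibers and best approximation}
\begin{Def}
For windows $g_j,h_j\in L^2(\RR^d)$, $1\le j\le N$, let $\cG\subset\cH$ be the closure of the space of operators $\sum_{j=1}^N\MM_{\bm_j;g_j,h_j}$ with finitely supported masks. For $H\in\cH$ we set
\[
e_N(H)=\inf\dist(H,\cG)\ ,
\]
the infimum being taken over all choices of the $2N$ windows.
\end{Def}
The function $e_N$ is $1$-Lipschitz on $\cH$. It vanishes on every sum of $N$ multipliers with windows in $S_0$ and masks in $\ell^2$.

We shall work with the \emph{fibers}
\[
F_H(z)=\big(\eta_H(z+\gamma)\big)_{\gamma\in\Gamma}\ ,\qquad
F_{g,h}(z)=\big(\cV_gh(z+\gamma)\big)_{\gamma\in\Gamma}\ .
\]
They belong to $\ell^2(\Gamma)$ for almost every $z$. For $g,h\in S_0$, the map $F_{g,h}$ is continuous into $\ell^2(\Gamma)$ and bounded by $C\|g\|_{S_0}\|h\|_{S_0}$. The following formula is standard for shift-invariant spaces~\cite{BDR}; see~\cite{DT} for the Riesz case.

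\begin{proposition}\label{pr:dist}
Let $J(z)=\spn\{F_{g_j,h_j}(z):1\le j\le N\}$. Then
\[
\dist(H,\cG)^2=\int_\square\dist\big(F_H(z),J(z)\big)^2\,dz\ .
\]
\end{proposition}
\pf The map $H\mapsto F_H$ is unitary onto $L^2(\square;\ell^2(\Gamma))$. By~\eqref{fo:symbol}, an operator $T$ is orthogonal to $\cG$ if and only if all Fourier coefficients of the integrable functions $\langle F_T(z),F_{g_j,h_j}(z)\rangle$ vanish. This means $F_T(z)\perp J(z)$ a.e. Hence the projection onto $\cG^\perp$ acts fiberwise, as the projection onto $J(z)^\perp$.\foorp

\subsection{Split kernels}
The use of von Neumann dimension in Gabor analysis goes back to Rieffel~\cite{Ri}; see also Linnell~\cite{Li}. On $\ell^2(\Gamma)$, let $L(\gamma)\delta_{\gamma'}=\chi(\gamma,\gamma')\delta_{\gamma+\gamma'}$. For $G=\Gamma^s$, we use the same letter for the tensor product representation on $\ell^2(G)$. Let $\cA$ be the von Neumann algebra generated by $L(G)$. It has the faithful normal trace $\tr(a)=\langle a\delta_0,\delta_0\rangle$. We identify $L^2(\cA)$ with $\ell^2(G)$ through the Fourier coefficients $a(\gamma)=\tr(aL(\gamma)^*)$. In particular, $1=\delta_0$ and $\ell^1(G)\subset\cA$.

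We use the following standard facts~\cite{Ne,Lu02}.
\begin{itemize}
\item The closed densely defined operators affiliated with $\cA$ form a $*$-algebra containing $L^1(\cA)$, and $L^2(\cA)\cdot L^2(\cA)\subset L^1(\cA)$. An element of $L^1(\cA)$ is determined by its Fourier coefficients.
\item Let $\Tr$ be the trace on $M_n(\cA)$ with $\Tr(1)=n$. Projections satisfy $\Tr(e\wedge f)\ge\Tr e+\Tr f-n$.
\item If an $n\times n$ matrix of affiliated operators is the product of an $n\times k$ and a $k\times n$ matrix, the projection onto its kernel has trace at least $n-k$.
\end{itemize}
For a character $\xi$ of $G$, put $a^\xi(\gamma)=\xi(\gamma)a(\gamma)$. This defines a trace preserving automorphism of $\cA$, which extends to the affiliated operators.

\begin{Def}
A map $B:X\times Y\to\ell^\infty(G)$ is a \emph{split kernel of width $R$} if there are $u_i:X\to\ell^2(G)$ and $v_i:Y\to\ell^2(G)$ such that
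\[
B(x,y)(\gamma)=\sum_{i=1}^R\langle u_i(x),L(\gamma)v_i(y)\rangle\ .
\]
Equivalently, $B(x,y)=\sum_{i=1}^Ru_i(x)v_i(y)^*$ in $L^1(\cA)$.
\end{Def}
For $x,y\in\RR^{2d}$, define a unitary operator on $\ell^2(\Gamma)$, and likewise an isometry of $\ell^\infty(\Gamma)$, by
\[
(U_{x,y}f)(\gamma)=\overline{\chi(x,y)}\,\chi(y-x,\gamma)\,f(\gamma)\ .
\]
We write $f_1\wedge\dots\wedge f_s=\sum_\pi\operatorname{sgn}(\pi)f_{\pi(1)}\otimes\dots\otimes f_{\pi(s)}$. This is a sequence on $\Gamma^s$, and it is nonzero exactly when the $f_i$ are linearly independent.

\begin{lemma}\label{le:split}
\begin{itemize}
\item[(a)] There is $R_0$, depending only on $\Lambda$, such that the kernel $U_{x,y}F_{g,h}(x+y)$ is split of width $R_0$ for all $g,h\in L^2(\RR^d)$.
\item[(b)] The wedge product of a split kernel of width $R$ on $\Gamma$ with $s-1$ functions $X\to\ell^2(\Gamma)$ is split of width $s!\,R$ on $\Gamma^s$.
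\item[(c)] If $B$ is split of width $R$, $b_l(x)\in\cA$, and the $\xi_l$ are characters, then $\sum_{l=1}^kb_l(x)B(x,y)^{\xi_l}$ is split of width $kR$.
\end{itemize}
\end{lemma}
\pf Every lattice carries a Gabor frame with finitely many windows~\cite{Lu09}. Passing to the canonical tight frame, we obtain a Parseval frame $\{W(\gamma)\psi_i:\gamma\in\Gamma,\ i\le R_0\}$. Its analysis map $\iota:L^2(\RR^d)\to\ell^2(\Gamma)^{R_0}$ is an isometry with $\iota W(\gamma)=L(\gamma)\iota$. Since
\[
W(x)W(\gamma)W(y)=\chi(x,y)\chi(x-y,\gamma)W(x+y+\gamma)\ ,
\]
we have
\[
\big(U_{x,y}F_{g,h}(x+y)\big)(\gamma)=\langle\iota W(-x)h,\,L(\gamma)\,\iota W(y)g\rangle\ ,
\]
which proves (a). For (b), note that
\[
\langle u,L(\gamma)v\rangle f(\gamma')=\langle u\otimes f,L(\gamma,\gamma')(v\otimes\delta_0)\rangle\ .
\]
For (c), use $b\,(uv^*)^\xi=(bu^\xi)(v^\xi)^*$.\foorp

\section{An algebraic obstruction to approximation}\label{se:obs}
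In this section we fix $G$, integers $N\ge0$ and $R\ge1$, and a nonzero $K\in\ell^2(G)$. We ask for which scalars $w(x,y)$ the kernel $w(x,y)K$ can be approximated by $\sum_{j=1}^Nt_j(x,y)B_j(x,y)$, where the $t_j$ are scalars and the $B_j$ are split of width $R$.

\subsection{A determinant inequality}
We first need a scaling lemma of a type familiar from invariant theory; compare~\cite{LS}. Let $\|M\|_{\max}$ be the largest modulus of an entry of $M$.

\begin{lemma}\label{le:scale}
For all $n$ and $C_0$ there is $C_1$ with the following property. If all principal minors of $M\in M_n(\CC)$ have modulus at most $C_0$, then $\|SMS^{-1}\|_{\max}\le C_1$ for some positive diagonal matrix $S$.
\end{lemma}
\pf Otherwise there are such matrices $M_k$ with
\[
\omega_k=\inf_S\|SM_kS^{-1}\|_{\max}\to\infty\ .
\]
Diagonal conjugation preserves principal minors, so we may assume $\|M_k\|_{\max}\le2\omega_k$ and $M_k/\omega_k\to M$. All principal minors of $M$ vanish. The directed graph of nonzero entries of $M$ has no cycle, loops included: a shortest cycle has no chords, so the principal minor on its vertices would be nonzero. Thus $M$ is strictly triangular after a permutation of the indices, and $\|SMS^{-1}\|_{\max}<1$ for some $S$. For large $k$ this contradicts the definition of $\omega_k$.\foorp

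Choose $\sigma>0$ such that the spectral projection $p=1_{[\sigma,\infty)}(|K|)$ has trace $\delta>0$. Fix an integer $r\ge(2NR+1)/\delta$, and set $n=Nr$. Let $\cP_k$ denote the space of polynomials of degree at most $k$ in $n$ variables. Put
\[
s=\dim\cP_n\ ,\qquad r'=rs\ ,\qquad X=\{1,\dots,r\}\ ,\qquad Y=\{1,\dots,r'\}\ .
\]
Note that $\dim\cP_{n+1}=\frac{2n+1}{n+1}\,s\le2s$.

For $t\in(\CC^N)^{X\times Y}$, let $t(y)=(t_j(x,y))_{j,x}\in\CC^n$. For $w\in\CC^{X\times Y}$, define the $r'\times r'$ determinant
\[
D(t,w)=\det\big[\,t(y)^\kappa\,w(x,y)\,\big]_{(x,\kappa),\,y}\ ,
\]
where $x\in X$ and $\kappa$ runs over the multi-indices with $|\kappa|\le n$. Laplace expansion gives
\begin{equation}\label{fo:laplace}
D(t,w)=\sum\pm\prod_{x\in X}\Big(\Delta_{Y_x}(t)\prod_{y\in Y_x}w(x,y)\Big)\ .
\end{equation}
The sum runs over the partitions $(Y_x)_{x\in X}$ of $Y$ into sets of size $s$, and $\Delta_Z(t)=\det[t(y)^\kappa]_{\kappa,\,y\in Z}$. Different partitions give different monomials in $w$, and no $\Delta_Z$ vanishes identically. Hence $D\not\equiv0$. We write $\|D(t,\cdot)\|$ for the largest modulus of a coefficient of the polynomial $w\mapsto D(t,w)$.

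The next proof multiplies a linear relation by all polynomials of a given degree and compares dimensions, in the spirit of the polynomial method~\cite{Dv}. It is essential that the constant does not depend on the size of $t$ or of the $B_j$.

\begin{lemma}\label{le:det}
There is a constant $C=C(N,R,K,r)$ with the following property. Let $B_1,\dots,B_N$ be split kernels of width $R$ on $X\times Y$, let $\|w\|_\infty\le1$, and assume that
\begin{equation}\label{fo:approx}
\Big\|\sum_{j=1}^Nt_j(x,y)B_j(x,y)-w(x,y)K\Big\|_2\le\epsilon\quad\mbox{on }X\times Y\ .
\end{equation}
Then $|D(t,w)|\le C\epsilon\,\|D(t,\cdot)\|$.
\end{lemma}
\pf We may assume $D(t,\cdot)\ne0$. Choose a partition $(Y_x)$ whose coefficient in~\eqref{fo:laplace} has maximal modulus, and define $x(y)$ by $y\in Y_{x(y)}$. Since $\Delta_{Y_x}(t)\neq0$, there are Lagrange polynomials $\ell_y\in\cP_n$ with $\ell_y(t(y'))=\delta_{yy'}$ whenever $x(y)=x(y')$. Changing from monomials to Lagrange polynomials in each block of rows gives, for every $w'\in\CC^{X\times Y}$,
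\begin{equation}\label{fo:lagr}
\Big|\det\big[\ell_y(t(y'))\,w'(x(y),y')\big]_{y,y'\in Y}\Big|=\frac{|D(t,w')|}{\|D(t,\cdot)\|}\ .
\end{equation}

Given $Z\subset Y$, put $w'(x,y')=1$ if $y'\in Z$ or $x=x(y')$, and $w'(x,y')=0$ otherwise. Each column $y'\notin Z$ in~\eqref{fo:lagr} is then the $y'$-th unit vector. So the determinant is the principal minor on $Z$ of $[\ell_y(t(y'))]$. By~\eqref{fo:laplace}, its modulus is at most $r^{r'}$. Lemma~\ref{le:scale} therefore provides numbers $d_y>0$ such that
\[
a_{yy'}=d_y\,\ell_y(t(y'))\,d_{y'}^{-1}\qquad\mbox{satisfies}\qquad|a_{yy'}|\le C_1\ .
\]
Consider the $r'\times r'$ matrices
\[
M=\big[a_{yy'}\,w(x(y),y')\big]\ ,\qquad
\mathbf B=\Big[a_{yy'}\sum_jt_j(x(y),y')B_j(x(y),y')\Big]\ .
\]
By~\eqref{fo:lagr}, $|\det M|=|D(t,w)|/\|D(t,\cdot)\|$. By~\eqref{fo:approx}, we have $\|\mathbf B-M\otimes K\|_2\le C_1r'\epsilon$.

Write $B_j(x,y)=\sum_iu_{ji}(x)v_{ji}(y)^*$. The product $\ell_y(t(y'))\,t_j(x(y),y')$ is the value at $t(y')$ of a polynomial in $\cP_{n+1}$, whose coefficients $c_{yj\kappa}$ do not depend on $y'$. Hence
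\[
\mathbf B_{yy'}=\sum_{j,\,i,\,|\kappa|\le n+1}\big(d_y\,c_{yj\kappa}\,u_{ji}(x(y))\big)\big(d_{y'}^{-1}\,t(y')^\kappa\,v_{ji}(y')^*\big)\ .
\]
This is a factorization of $\mathbf B$ with inner size at most $2NRs$. Let $e$ be the meet of $1\otimes p$ and the kernel projection of $\mathbf B$. Then
\[
\Tr e\ge\delta r'-2NRs=(\delta r-2NR)s\ge1\ .
\]
If $\sigma_{\min}$ is the smallest singular value of $M$, we obtain
\[
\sigma\,\sigma_{\min}\le\|(M\otimes1)(1\otimes K)e\|_2=\|(M\otimes K-\mathbf B)e\|_2\le C_1r'\epsilon\ .
\]
Finally, $|\det M|\le\sigma_{\min}(C_1r')^{r'-1}$.\foorp

\subsection{Counting parameters}
We now combine many copies of Lemma~\ref{le:det} which share their coefficients $t$. Dimension counts of this kind are classical in algebraic complexity theory~\cite{BCS}.

\begin{Def}
A \emph{pattern} consists of finite sets $\cZ$ and $\cE$ and a finite family of \emph{blocks}. A block is a pair of injective maps $\zeta:X\times Y\to\cZ$ and $\varepsilon:X\times Y\to\cE$. Let $\beta$ be the largest size of a subset of $\cE$ that contains none of the sets $\varepsilon(X\times Y)$.

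A vector $w\in\CC^\cE$ with $\|w\|_\infty\le1$ is \emph{attainable} if for every $\epsilon>0$ there is $\tau\in(\CC^N)^\cZ$ with the following property. For each block, \eqref{fo:approx} holds for $\tau\circ\zeta$ and $w\circ\varepsilon$, with some $\ell^2(G)$-valued split kernels $B_j$ of width $R$ that may depend on the block.
\end{Def}

\begin{proposition}\label{pr:count}
If $N|\cZ|+\beta<|\cE|$, there is a nonzero polynomial $P$ on $\CC^\cE$ which vanishes at every attainable vector.
\end{proposition}
\pf Index the blocks by $\rho$. Since $D\not\equiv0$ and the $\zeta_\rho$ are injective, the set $\Omega$ of those $\tau$ for which all polynomials $D(\tau\circ\zeta_\rho,\cdot)$ are nonzero is Zariski open and dense. Map $\tau\in\Omega$ to the tuple of these polynomials, viewed as a point in a product of projective spaces. The Zariski closure $V$ of the image is compact, and $\dim V\le N|\cZ|$. Consider the variety
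\[
I=\big\{((p_\rho),w)\in V\times\CC^\cE:\ p_\rho(w\circ\varepsilon_\rho)=0\mbox{ for all }\rho\big\}\ .
\]
Fix $(p_\rho)\in V$. A set of coordinates that is algebraically independent on a component of the fiber of $I$ over $(p_\rho)$ contains no $\varepsilon_\rho(X\times Y)$, because $p_\rho\neq0$. So all fibers have dimension at most $\beta$, and $\dim I<|\cE|$. The projection of $I$ to $\CC^\cE$ therefore lies in a hypersurface $\{P=0\}$.

Let $w$ be attainable, and choose $\tau^{(k)}$ for $\epsilon=1/k$. As the $B_j$ take values in $\ell^2(G)$, we may move $\tau^{(k)}$ into $\Omega$ at the cost of doubling $\epsilon$. Along a subsequence, the images of $\tau^{(k)}$ converge to some $(p_\rho)\in V$. Lemma~\ref{le:det} gives $p_\rho(w\circ\varepsilon_\rho)=0$ for all $\rho$. Thus $P(w)=0$.\foorp

\section{TST operators: the optimal number of multipliers}\label{se:tst}
Let $\alpha=(\alpha_\mu)$ be a summable family indexed by an arbitrary countable subset of $\RR^{2d}$, and extend it by zero. We study the TST operators
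\[
H=T_\alpha H_\phi\ ,\qquad T_\alpha=\sum_\mu\alpha_\mu W(\mu)\ ,
\]
where $H_\phi$ has spreading function $\phi$. Let $\cC\subset\RR^{2d}/\Gamma$ be the set of cosets on which $\alpha$ is not identically zero. In~\cite[Theorem~3]{DT}, one has $d=1$ and $\Lambda=b_0\ZZ\times\nu_0\ZZ$, and the shifts lie in
\begin{equation}\label{fo:pq}
\tfrac1{p\nu_0}\ZZ\times\tfrac1{qb_0}\ZZ\ ,
\end{equation}
so that $|\cC|\le pq$.

\subsection{The basic operator is a Gabor multiplier}
Fix $g,h\in S_0(\RR^d)$, and let $H_\bm=T_\alpha\MM_{\bm;g,h}$. For $c\in\cC$, put
\[
h_c=\sum_{\mu\in c}\alpha_\mu W(\mu)h\ ,\qquad F_c=F_{g,h_c}\ ,
\]
and define
\[
\varrho=\sup_{z\in\RR^{2d}}\ \dim\spn\{F_c(z):c\in\cC\}\in\{0,1,\dots,\infty\}\ .
\]
Clearly $\varrho\le\dim\spn\{h_c\}\le|\cC|$.

\begin{theorem}\label{th:main}
Let $\Lambda\subset\RR^{2d}$ be any lattice, let $g,h\in S_0(\RR^d)$, and let $\alpha$ be summable.
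\begin{enumerate}
\item For every $\bm\in\ell^\infty(\Lambda)$,
\[
H_\bm=\sum_{c\in\cC}\MM_{\bm_c;g,h_c}\ ,\qquad\bm_c(\lambda)=\chi(c,\lambda)^2\,\bm(\lambda)\ .
\]
If $\dim\spn\{h_c\}$ is finite, then $H_\bm$ is a sum of that many Gabor multipliers, with masks bounded by a constant times $|\bm|$.
\item If $\varrho<\infty$, there are $k_1,\dots,k_\varrho\in S_0$ such that the space $\cG$ of the pairs $(g,k_1),\dots,(g,k_\varrho)$ contains $H_\bm$ for every $\bm\in\ell^2(\Lambda)$. In particular, $e_\varrho(H_\bm)=0$.
\item For every $N<\varrho$, the masks with $e_N(H_\bm)>0$ form an open and dense subset of $\ell^2(\Lambda)$.
\end{enumerate}
\end{theorem}
\pf (1) This is the computation of~\cite{DT}, arranged by cosets. We have $W(\mu)W(\lambda)=\chi(\mu,\lambda)^2W(\lambda)W(\mu)$, and the factor depends only on $\mu+\Gamma$. The series converges since $\|h_c\|_{S_0}\le C\beta_c$, where $\beta_c=\sum_{\mu\in c}|\alpha_\mu|$ is summable. The second assertion follows by expanding the $h_c$ in a basis of their span.

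For $\bm\in\ell^2$, we deduce from~\eqref{fo:symbol} that
\begin{equation}\label{fo:fiberH}
F_{H_\bm}(z)=\sum_{c\in\cC}\cM(z-c)F_c(z)\ ,\qquad\|F_c(z)\|_2\le C\beta_c\ ,
\end{equation}
with absolute convergence for almost every $z$.

(2) We use generic linear combinations of generators, as in~\cite{BK}. Let $k_i=\sum_c\vartheta_{ic}h_c$, where the $\vartheta_{ic}$ are independent and uniformly distributed in the unit disc. Fix $z$, and let $J_0(z)=\spn\{F_c(z)\}$. The vector $F_{g,k_i}(z)$ lies in $J_0(z)$. It lies in a given proper subspace with probability zero, as one sees by conditioning on all coefficients except one whose $F_c(z)$ is outside that subspace. Hence the $\varrho$ vectors $F_{g,k_i}(z)$ span $J_0(z)$ almost surely. By Fubini's theorem, some choice works for almost every $z$. Now apply~\eqref{fo:fiberH} and Proposition~\ref{pr:dist}.

(3) The set is open because $\bm\mapsto e_N(H_\bm)$ is continuous. It remains to approximate a given finitely supported mask $\bm$ by elements of the set.

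\emph{Step 1: the pattern.} Choose $z_0$ and $c_0,\dots,c_N\in\cC$ such that the vectors $K_i=U_{z_0,0}F_{c_i}(z_0)$ are linearly independent. We apply Section~\ref{se:obs} with
\[
G=\Gamma^{N+1}\ ,\qquad K=K_0\wedge\dots\wedge K_N\ ,\qquad R=(N+1)!\,R_0\ .
\]
Let $\cZ=\{1,\dots,n_1\}\times\{1,\dots,n_2\}$ and $\cE=\{0,\dots,N\}\times\cZ$. For each $i$ and each product set of size $r\times r'$ in $\cZ$, take the block in which $\zeta$ enumerates this rectangle by rows and columns and $\varepsilon=(i,\zeta)$.

A subset of $\cZ$ containing no such rectangle has at most $r'\binom{n_1}{r}$ columns with $r$ or more elements. Therefore
\[
\beta\le(N+1)\Big(rn_2+n_1r'\binom{n_1}{r}\Big)\ .
\]
Choosing first $n_1$ and then $n_2$ large, we get $\beta<n_1n_2$, that is, $N|\cZ|+\beta<|\cE|$. By Proposition~\ref{pr:count}, we can fix $w\in\CC^\cE$ with $\|w\|_\infty\le1$ that is not attainable.

\emph{Step 2: the perturbation.} Choose points $x_k,y_l\in\RR^{2d}$ and a ball $O$ centered at $0$ such that the sets $x_k+y_l+O$, $(k,l)\in\cZ$, are disjoint subsets of the unit ball. For small $\theta>0$, put $O_{kl}=z_0+\theta(x_k+y_l+O)$. Define a periodic function $\cM_\theta$ by
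\[
\cM_\theta(z-c_i)=\theta^{-1/2}\,w(i,k,l)\qquad\mbox{for }z\in O_{kl}\ ,
\]
and $\cM_\theta=\cM$ elsewhere. This is consistent for small $\theta$, since the cosets $c_i$ are distinct. The corresponding masks satisfy $\|\bm_\theta-\bm\|_2^2=O(\theta^{2d-1})$, so $\bm_\theta\to\bm$.

Let $z\in O_{kl}$ and $c\notin\{c_0,\dots,c_N\}$. Then $|\cM_\theta(z-c)|\le\|\cM\|_\infty$, unless $c$ is within $2\theta$ of some $c_i$. The sum of $\beta_c$ over these exceptional cosets tends to zero with $\theta$. Hence~\eqref{fo:fiberH} gives
\begin{equation}\label{fo:spike}
\theta^{1/2}F_{H_{\bm_\theta}}(z)=\sum_{i=0}^Nw(i,k,l)F_{c_i}(z)+o(1)
\end{equation}
in $\ell^2(\Gamma)$, uniformly for almost all $z\in O_{kl}$.

\emph{Step 3: the contradiction.} Suppose that $e_N(H_{\bm_\theta})=0$ along a sequence $\theta\to0$. For each such $\theta$, Proposition~\ref{pr:dist} provides windows $g'_j,h'_j$ and a point $z_\theta\in z_0+\theta O$ with the following property. At all the points $z=z_\theta+\theta(x_k+y_l)$, the fibers $F_{g'_j,h'_j}(z)$ lie in $\ell^2(\Gamma)$, their span has distance at most $1$ from $F_{H_{\bm_\theta}}(z)$, and~\eqref{fo:spike} holds.

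Put $x=z_\theta+\theta x_k$, $y=\theta y_l$ and $B_j(k,l)=U_{x,y}F_{g'_j,h'_j}(x+y)$. These kernels are split of width $R_0$ by Lemma~\ref{le:split}(a). Since $(x,y)\to(z_0,0)$, we have $U_{x,y}F_{c_i}(x+y)\to K_i$. Thus there are scalars $\tau_j(k,l)$, depending on $\theta$, such that
\[
\Big\|\sum_j\tau_j(k,l)B_j(k,l)-\sum_iw(i,k,l)K_i\Big\|_2\to0\ .
\]
For each $i$, apply the bounded map which replaces $K_i$ by its argument in $K_0\wedge\dots\wedge K_N$. It sends the second sum to $w(i,k,l)K$. By Lemma~\ref{le:split}(b), it sends each $B_j$ to a split kernel of width $R$. So $w$ is attainable, contrary to Step~1. We conclude that $e_N(H_{\bm_\theta})>0$ for all small $\theta$.\foorp

\begin{remark}
If the rank one operators $f\mapsto\langle f,g_\lambda\rangle(k_i)_\lambda$ form a Riesz sequence, part~(2) gives an exact sum of $\varrho$ multipliers with masks in $\ell^2$. Being open and dense, the set in part~(3) contains finitely supported masks. It need not contain every nonzero mask: for $\bm=\delta_0$, the operator $H_\bm$ is a single multiplier.
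\end{remark}

\begin{corollary}
Let $g=h=2^{d/4}e^{-\pi|t|^2}$, and let $\alpha$ be finitely supported. Then $\varrho=|\cC|$. In particular, if $\alpha$ meets all cosets of $\Gamma$ in~\eqref{fo:pq}, then for an open dense set of masks $H_\bm$ is a sum of $pq$ Gabor multipliers but not a limit of sums of $pq-1$.
\end{corollary}
\pf We have
\[
F_{g,W(\mu)g}(0)(\gamma)=e^{-\pi(|\gamma|^2+|\mu|^2)/2}\,e^{\pi\gamma\cdot\mu+i\pi[\mu,\gamma]}\ .
\]
For distinct $\mu$, the last factors are distinct homomorphisms $\Gamma\to\CC^\times$, and hence linearly independent. So the $F_c(0)$ are linearly independent.\foorp

\begin{example}
The optimal number can be much smaller than $pq$. Let the shifts lie in~\eqref{fo:pq}, and let $g,h$ be supported in a common interval of length $\ell<1/(2p\nu_0)$. Then $\cV_gh(b,\nu)=0$ for $|b|>\ell$. For a given $z$, all cosets with $F_c(z)\ne0$ therefore have the same time component modulo $1/\nu_0$. Hence $\varrho\le q$.
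\end{example}

\subsection{The basic operator has small spreading support}
In~\cite{DT}, the assumption that $H_\phi$ is a Gabor multiplier, at least approximately, is motivated by the concentration of $\phi$. We now show that for a function $\phi$ living on a set of finite measure, the approximation error can never be removed.

\begin{theorem}\label{th:ben}
Let $\Lambda\subset\RR^{2d}$ be any lattice. Let $\phi\in L^2(\RR^{2d})$ vanish outside a set of finite measure, and let $\alpha$ be summable with $\cC$ finite. If $H=T_\alpha H_\phi\neq0$, then
\[
e_N(H)>0\qquad\mbox{for every }N\ .
\]
In particular, this holds for every nonzero $H\in\cH$ whose spreading function vanishes outside a set of finite measure.
\end{theorem}
\pf Assume that $e_N(H)=0$.

\emph{Step 1: the fibers of $H$.} Let $\Theta\subset\RR^{2d}$ be the union of the cosets in $\cC$. By~\eqref{fo:shift},
\[
F_H(z)(\gamma)=\chi(\gamma,z)\sum_{\theta\in\Theta}\phi(z-\theta)\chi(\theta,z)\,a_\theta(\gamma)\ ,\qquad
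a_\theta(\gamma)=\alpha_{\gamma+\theta}\,\chi(\theta,\gamma)\ .
\]
As in Benedicks' argument~\cite{Be}, the sum is finite for almost every $z$, because
\[
\int_\square\#\{\theta\in\Theta:\phi(z-\theta)\ne0\}\,dz=|\cC|\cdot|\{\phi\ne0\}|<\infty\ .
\]
There are only countably many finite subsets of $\Theta$, and $H\ne0$. So there are a set $E$ of positive measure and linearly independent $a_1,\dots,a_s\in\ell^1(\Gamma)$ such that
\[
F_H(z)=\chi(\cdot,z)\sum_{i=1}^s\varphi_i(z)\,a_i\ ,\qquad\varphi_1(z)\ne0\qquad(z\in E)\ .
\]
By Proposition~\ref{pr:dist}, there are windows $g_j^n,h_j^n$ such that, after a null set is removed from $E$, the following holds for all $z\in E$. The fibers $F_{g_j^n,h_j^n}(z)$ lie in $\ell^2(\Gamma)$, and for suitable scalars $\tau_j^n(z)$,
\[
\sum_{j=1}^N\tau_j^n(z)F_{g_j^n,h_j^n}(z)\to\frac{F_H(z)}{\varphi_1(z)}\qquad(n\to\infty)\ .
\]

\emph{Step 2: reduction to the cocycle.} Let $z=x+y\in E$, and write $a_i^x(\gamma)=\chi(\gamma,x)^2a_i(\gamma)$. Then
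\[
U_{x,y}F_H(x+y)=\overline{\chi(x,y)}\sum_i\varphi_i(z)\,a_i^x\ .
\]
Apply $U_{x,y}$ to the limit relation of Step~1, and take the wedge product with $a_2^x,\dots,a_s^x$. The limit becomes $\overline{\chi(x,y)}\,a^{\xi_x}$, where
\[
a=a_1\wedge\dots\wedge a_s\in\ell^1(G)\setminus\{0\}\ ,\qquad G=\Gamma^s\ ,\qquad\xi_x(\gamma)=\prod_i\chi(\gamma_i,x)^2\ .
\]
The map $\xi\mapsto(a^\xi)^*a^\xi\in\cA$ is norm continuous, and its mean over all characters is $\|a\|_2^2\cdot1$. Approximating the mean by a Riemann sum, we find finitely many characters $\xi_l$ for which $S=\sum_l(a^{\xi_l})^*a^{\xi_l}$ is invertible. Put $b_l=S^{-1}(a^{\xi_l})^*$. The map $f\mapsto\sum_lb_l^{\xi_x}f^{\xi_l}$ is bounded on $\ell^2(G)$ and sends $a^{\xi_x}$ to $1$.

Applying this map and using Lemma~\ref{le:split}, we obtain split kernels $B_j^n$, of a width $R$ independent of $n$, such that
\begin{equation}\label{fo:cocycle}
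\Big\|\sum_{j=1}^N\tau_j^n(x+y)B_j^n(x,y)-\overline{\chi(x,y)}\cdot1\Big\|_2\to0\qquad\mbox{whenever }x+y\in E\ .
\end{equation}
Moreover, $B_j^n(x,y)\in\ell^2(G)$ at these points. We apply Section~\ref{se:obs} with this $R$ and with $K=1$.

\emph{Step 3: the pattern.} Let $e_1,\dots,e_r,f_1,\dots,f_{r'}$ be a basis of a real vector space $Q$, and let
\[
\Sigma=\{e_k,\ f_l,\ e_k+f_l:\ k\in X,\ l\in Y\}\ .
\]
Fix an integer $M>N|\Sigma|$, and set
\[
\cZ=\{\sigma_1\otimes\dots\otimes\sigma_M:\ \sigma_i\in\Sigma\}\subset Q^{\otimes M}\ .
\]
A block is determined by a position $i\le M$ and by elements $\sigma_{i'}\in\Sigma$ for $i'\ne i$. Let $\bu_k$ and $\bv_l$ be the tensors obtained by putting $e_k$ and $f_l$, respectively, in position $i$. Define $\zeta(k,l)=\bu_k+\bv_l$, which belongs to $\cZ$. Let $\cE$ be the disjoint union of one copy of $X\times Y$ for each block, and let $\varepsilon$ be the inclusion of that copy.

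There are $M|\Sigma|^{M-1}$ blocks, so
\[
|\cE|-\beta=M|\Sigma|^{M-1}>N|\Sigma|^M\ge N|\cZ|\ .
\]
Let $P$ be the polynomial given by Proposition~\ref{pr:count}.

\emph{Step 4: the cocycle is generic on the pattern.} For a linear map $\Phi:Q^{\otimes M}\to\RR^{2d}$ and an element $e=(\mbox{block},k,l)$ of $\cE$, put
\[
q_e(\Phi)=[\Phi\bu_k,\Phi\bv_l]\ ,\qquad w_e(\Phi)=\exp(-i\pi q_e(\Phi))\ .
\]
We claim that the quadratic forms $q_e$ are linearly independent. Under the identification $Q^{\otimes M}\otimes Q^{\otimes M}=(Q\otimes Q)^{\otimes M}$, the tensor $\bu_k\otimes\bv_l-\bv_l\otimes\bu_k$ becomes
\[
(\sigma_1\otimes\sigma_1)\otimes\dots\otimes(e_k\otimes f_l-f_l\otimes e_k)\otimes\dots\otimes(\sigma_M\otimes\sigma_M)\ .
\]
The elements $\sigma\otimes\sigma$, $\sigma\in\Sigma$, together with the elements $e_k\otimes f_l-f_l\otimes e_k$, are linearly independent in $Q\otimes Q$. Hence the displayed tensors are linearly independent. Now let $\Phi$ have only two nonzero components, a first frequency coordinate $\psi$ and a first time coordinate $\psi'$. Then
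\[
q_e(\Phi)=(\psi\otimes\psi')(\bu_k\otimes\bv_l-\bv_l\otimes\bu_k)\ .
\]
Since $\psi$ and $\psi'$ are arbitrary linear functionals, the claim follows.

Consequently, $P(w(\Phi))$ is a nontrivial linear combination of functions $\exp(-i\pi\tilde q(\Phi))$ with distinct quadratic forms $\tilde q$. Choose $\Phi_0$ at which these forms take distinct values. Then $t\mapsto P(w(\sqrt t\,\Phi_0))$ is a nonzero exponential polynomial. So $P(w(\Phi))\ne0$ for some $\Phi$ arbitrarily close to $0$.

\emph{Step 5: the contradiction.} Translation is continuous in $L^1$, and $E$ has positive measure. We can therefore choose $\Phi$ with $P(w(\Phi))\ne0$, and a point $z_0$ with $z_0+\Phi\cZ\subset E$. In each block, use~\eqref{fo:cocycle} with $x=z_0+\Phi\bu_k$ and $y=\Phi\bv_l$. Then
\[
\overline{\chi(x,y)}=\overline{\chi(z_0,\Phi\bv_l)}\;w_e(\Phi)\ .
\]
The first factor is unimodular and depends only on $l$, so it can be absorbed into the split kernels. The coefficients $\tau^n(z_0+\Phi\zeta(k,l))$ come from one function on $\cZ$, the same for all blocks. Thus $w(\Phi)$ is attainable, and $P(w(\Phi))=0$. This is a contradiction.\foorp

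\begin{remark}
An operator of rank $N$ is a sum of $N$ multipliers with mask $\delta_0$. So Theorem~\ref{th:ben} contains Benedicks' theorem for the Weyl transform~\cite{Ja,NR,Ve}. It also excludes, in all of $L^2$, the ``ideal pulses'' used as a model in communications~\cite{RPHV}. These are pairs $g,h$ for which $F_{g,h}(z)$ is a nonzero multiple of $\delta_0$ for all $z$ near $0$. Indeed, if such a pair existed, the operator whose spreading function is the indicator function of a small ball would have $e_1=0$ by Proposition~\ref{pr:dist}.
\end{remark}

\begin{example}\label{ex:rate}
The positive errors in Theorem~\ref{th:ben} can decay faster than exponentially. The construction combines two devices from communications, the cyclic prefix and polynomial basis expansion. Let $d=1$ and $\Lambda=b_0\ZZ\times\nu_0\ZZ$. Let $\eta_H$ be supported in $[-t_0,t_0]\times[-\xi_0,\xi_0]$, where $b_0+2t_0\le1/\nu_0$ and $2\xi_0<1/b_0$. With $I=[-b_0/2,b_0/2]$, take $g=1_{I+[-t_0,t_0]}$ and $h_j(t)=t^{j-1}1_I(t)$, $1\le j\le N$.

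For $z=(b,\nu)$ in the rectangle, $F_H(z)=\eta_H(z)\delta_0$. For a polynomial $f$, the entry of $F_{g,f1_I}(z)$ at $(k/\nu_0,l/b_0)$ is, up to a phase,
\[
\delta_{k0}\int_If(t)\,e^{-2i\pi(\nu+l/b_0)t}\,dt\ .
\]
Let $f$ be the Taylor polynomial of degree $N-1$ of $b_0^{-1}e^{2i\pi\nu t}$. Parseval's formula and Proposition~\ref{pr:dist} give, for $H\ne0$,
\[
0<e_N(H)\le\frac{(\pi\xi_0b_0)^N}{N!}\,\|H\|_\cH\ .
\]
\end{example}

\section{Conclusions and Perspectives}\label{se:concl}
For TST operators built on a Gabor multiplier with generic mask, the least $N$ with $e_N=0$ is exactly $\varrho$. For those built on a spreading function living on a set of finite measure, with shifts in finitely many cosets, no such $N$ exists. Both statements hold on every lattice and against all competing $L^2$ windows.

The lower bounds proved here are qualitative. We have not determined the rate at which $e_N(H)$ decays for an underspread operator, and we do not know whether the order in Example~\ref{ex:rate} is optimal. Two further questions remain open. The first is whether Theorem~\ref{th:ben} holds when $\alpha$ meets infinitely many cosets. The second is whether it extends to sums of multipliers on several incommensurable lattices, for which no common fiber decomposition is available.

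\begin{thebibliography}{99}
\bibitem{BBCFS} P.~Balazs, F.~Bastianoni, E.~Cordero, H.~G. Feichtinger and N.~Schweighofer. Comparisons between Fourier and STFT multipliers: the smoothing effect of the short-time Fourier transform. arXiv:2203.01142.
\bibitem{Be} M.~Benedicks. On Fourier transforms of functions supported on sets of finite Lebesgue measure. \emph{J. Math. Anal. Appl.} 106, 1985.
\bibitem{BDR} C.~de Boor, R.~DeVore and A.~Ron. The structure of finitely generated shift-invariant spaces in $L_2(\RR^d)$. \emph{J. Funct. Anal.} 119, 1994.
\bibitem{BK} M.~Bownik and N.~Kaiblinger. Minimal generator sets for finitely generated shift-invariant subspaces of $L^2(\RR^n)$. \emph{J. Math. Anal. Appl.} 313, 2006.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{DT} M.~D\"orfler and B.~Torr\'esani. Representation of operators in the time-frequency domain and generalized Gabor multipliers. arXiv:0809.2698.
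\bibitem{Dv} Z.~Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{FN} H.~G. Feichtinger and K.~Nowak. A first survey of Gabor multipliers. In \emph{Advances in Gabor Analysis}. Birkh\"auser, 2003.
\bibitem{Gr01} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.
\bibitem{Gr11} K.~Gr\"ochenig. Representation and approximation of pseudodifferential operators by sums of Gabor multipliers. arXiv:0908.2051.
\bibitem{GP} K.~Gr\"ochenig and E.~Pauwels. Uniqueness and reconstruction theorems for pseudodifferential operators with a bandlimited Kohn-Nirenberg symbol. arXiv:1204.5029.
\bibitem{Ja} A.~J. E.~M. Janssen. Proof of a conjecture on the supports of Wigner distributions. \emph{J. Fourier Anal. Appl.} 4, 1998.
\bibitem{LS} S.~Lin and B.~Sturmfels. Polynomial relations among principal minors of a $4\times4$-matrix. \emph{J. Algebra} 322, 2009.
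\bibitem{Li} P.~A. Linnell. Von Neumann algebras and linear independence of translates. \emph{Proc. Amer. Math. Soc.} 127, 1999.
\bibitem{Lu02} W.~L\"uck. \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}. Springer, 2002.
\bibitem{Lu09} F.~Luef. Projective modules over noncommutative tori are multi-window Gabor frames for modulation spaces. \emph{J. Funct. Anal.} 257, 2009.
\bibitem{NR} E.~K. Narayanan and P.~K. Ratnakumar. Benedicks' theorem for the Heisenberg group. arXiv:0909.1620.
\bibitem{Ne} E.~Nelson. Notes on non-commutative integration. \emph{J. Funct. Anal.} 15, 1974.
\bibitem{RPHV} P.~Raviteja, K.~T. Phan, Y.~Hong and E.~Viterbo. Interference cancellation and iterative detection for orthogonal time frequency space modulation. arXiv:1802.05242.
\bibitem{Ri} M.~A. Rieffel. Von Neumann algebras associated with pairs of lattices in Lie groups. \emph{Math. Ann.} 257, 1981.
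\bibitem{Sk} E.~Skrettingland. Quantum harmonic analysis on lattices and Gabor multipliers. arXiv:1907.00466.
\bibitem{Ve} M.~K. Vemuri. Benedicks' theorem for the Weyl transform. arXiv:1604.06940.
\end{thebibliography}

\end{document}
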